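\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Nil}{\mathit{Nil}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eE}{\mathrm{e}}
\newcommand{\pd}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fv}{\mathfrak{v}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\parskip2pt

\title[The Calabi--Yau equation by contraction]
{The Calabi--Yau equation over 2-tori\\ by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fino, Li, Salamon and Vezzoni solved the Calabi--Yau equation on
Lagrangian 2-torus bundles modelled on $\Nil^3\times\R$ or $\Nil^4$,
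for invariant almost-K\"ahler structures and volume forms that vary
only on the base. We give a short proof of their theorem that treats
all cases at once. A partial Legendre transform turns the equation
into the fixed point problem for an explicit contraction of $L^2$.
The proof needs no continuity method, no estimates for fully nonlinear
equations and no Schauder theory.
\end{abstract}

\maketitle

\section{Introduction}

By Yau's theorem \cite{Yau}, a K\"ahler class on a compact complex
manifold contains exactly one K\"ahler form with any given volume form
of the correct total mass. The corresponding question makes sense
without integrability. Let $(M,g,J,\Om)$ be a compact almost-K\"ahler
4-manifold, so that $J$ is an orthogonal almost-complex structure and
$\Om=g(J\,\cdot,\cdot)$ is closed. Call a volume form $\sigma$
\emph{normalized} if $\int_M\sigma=\int_M\Om^2$. The \emph{Calabi--Yau
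problem} asks for a smooth 2-form $\tOm$, positive and of type $(1,1)$
for $J$, such that
\begin{equation}\label{CY}
\tOm=\Om+d\alpha,\qquad \tOm^2=\sigma .
\end{equation}

Donaldson \cite{D} showed that there is at most one solution.
Existence was obtained under smallness or curvature hypotheses in
\cite{W,TWY}, and by Tosatti and Weinkove \cite{TW} for
$T^2$-invariant volume forms on the Kodaira--Thurston manifold. Our
subject is the following extension of the last result, due to Fino,
Li, Salamon and Vezzoni \cite[Theorem~1.1]{FLSV}. Its terminology is
recalled in Section~\ref{AK}.

\begin{theorem}\label{main}
Let $X$ be $\Nil^3\times\R$ or $\Nil^4$. Let $M=\Gamma\backslash X$
carry an invariant almost-K\"ahler structure $(g,J,\Om)$ and a
$T^2$-fibration $\pi\colon M\to\bT^2$ with Lagrangian fibres. If
$F\in C^\infty(\bT^2)$ and $\sigma=\eE^F\Om^2$ is normalized, then the
Calabi--Yau problem has exactly one solution.
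\end{theorem}

The proof in \cite{FLSV} considers three fibrations in turn. One leads
to the periodic Monge--Amp\`ere equation, for which an existence
theorem of Li \cite{Li} is quoted. The other two lead to an equation
with gradient terms, which is solved by the continuity method. That
step combines a gradient bound, a quoted second-derivative estimate,
Nirenberg's $C^{2,\mu}$ estimate \cite{N1} and Schauder theory.
Vezzoni's later account \cite{V} reworks the reduction for
$\Nil^3\times\R$ and then appeals to the same existence results. The
extensions in \cite{BFV1,V} use the continuity method with Heinz's
estimates \cite{H}. Those to $S^1$-invariant data on the
Kodaira--Thurston manifold \cite{BFV2,TW2} also rest on a priori
estimates for a fully nonlinear equation.

The present proof is simpler in three respects.

\noindent(i) One choice of frame reduces every case to the same
equation, with a single real parameter.

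\noindent(ii) Existence comes from Banach's fixed point theorem, with
the explicit contraction constant $1-\eE^{\min F-\max F}$.

\noindent(iii) Smoothness is read off from the same iteration, so that
no theorem on elliptic regularity is quoted.

Apart from Fourier series, the analytic results that we assume are the
Sobolev inequalities on a flat 2-torus, including \eqref{GN} below,
and the strong maximum principle.

Several ingredients are borrowed. The frame in Section~\ref{AK} and
the 1-form in Section~\ref{Red} are versions of those in
\cite[Section~5]{FLSV}, and the uniqueness argument is Donaldson's.
It is classical that a partial Legendre transform makes a planar
Monge--Amp\`ere equation quasilinear. This idea goes back to Lewy and
Heinz and has mostly served to prove estimates \cite{Sch,Liu}; see
also \cite{GP}, and \cite{SZ} for a related reduction in optimal
transport. Our iteration is of the kind introduced by Zarantonello
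\cite{Z} for strongly monotone operators and used by Koshelev \cite{K}
to study regularity. Lemma~\ref{conv} is a fibre contraction argument
in the manner of \cite{HP}, and Lemma~\ref{pos} uses the sliding
method \cite{BN}. What we add is the observation that the transformed
equation, gradient term included, is a contraction on the torus for
every $F$. Convexity can therefore be ignored during the construction
and recovered afterwards. This is carried out in Section~\ref{GMA}.

\section{Almost-K\"ahler structures with Lagrangian fibres}\label{AK}

We work in the setting of \cite[Section~2]{FLSV}. The discrete group
$\Gamma$ acts freely on $X$ and contains with finite index a lattice
$\Gamma_0$ of $X$, acting by left translations. Shrinking $\Gamma_0$,
we may assume that it is normal in $\Gamma$. Then the nilmanifold
$M_0=\Gamma_0\backslash X$ is a finite regular cover of $M$. A
structure on $M$ is \emph{invariant} if its lift to $X$ is
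left-invariant.

The $T^2$-fibrations are induced by the coordinate projections listed
in \cite[(2.5)]{FLSV}, each of which is a surjective homomorphism
$X\to\R^2$. This is the only property of them that we use. We write
the base as $\bT=\bT^2=\R^2/\Lambda$ and allow $\Lambda$ to be any
lattice, so that linear coordinates on $\R^2$ can be chosen freely.
Pullbacks from the base are not indicated in the notation, and
$f^{ij}$ stands for $f^i\we f^j$.

\begin{lemma}\label{frame}
Under the hypotheses of Theorem~\ref{main}, there are a left-invariant
orthonormal frame $(f_i)$ on $X$ with dual coframe $(f^i)$, linear
coordinates $x,y$ on $\R^2$, and constants $k,l,m$ such that
\begin{gather}
Jf_1=f_4,\qquad Jf_2=f_3,\qquad \Om=f^{14}+f^{23},\label{J}\\
f^1=dx,\qquad f^2=dy,\qquad df^3=kf^{12},\qquad
df^4=lf^{12}+mf^{13}.\label{str}
\end{gather}
\end{lemma}

\begin{proof}
Let $\fx$ be the Lie algebra of $X$, and $\fv$ the kernel of
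$\fx\to\R^2$. It is a 2-dimensional ideal containing $[\fx,\fx]$. By
nilpotency $[\fx,\fv]\ne\fv$, so $\fv$ has an orthonormal basis
$f_3,f_4$ with $[\fx,\fv]\subseteq\R f_4$. By nilpotency again, $f_4$
is central. The Lagrangian condition says that $J\fv\perp\fv$. Hence
$f_1=-Jf_4$ and $f_2=-Jf_3$ complete an orthonormal frame satisfying
\eqref{J}.

The forms $f^1,f^2$ annihilate $\fv$, so they are the differentials of
linear coordinates on $\R^2$. The only brackets that can be non-zero
are $[f_1,f_2]\in\fv$ and $[f_1,f_3],[f_2,f_3]\in\R f_4$. Thus
$df^3=kf^{12}$ and $df^4=lf^{12}+mf^{13}+nf^{23}$ for some constants.
Finally, $0=d\Om=-nf^1\we f^{23}$ gives $n=0$.
\end{proof}

We include the proof of uniqueness, which will also allow us to pass
from $M_0$ to $M$.

\begin{prop}[Donaldson \cite{D}]\label{unique}
On a compact almost-K\"ahler $4$-manifold, the Calabi--Yau problem has
at most one solution.
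\end{prop}

\begin{proof}
Let $\omega$ be the sum of two solutions and $\psi$ their difference.
Both have type $(1,1)$, the form $\omega$ is positive, and
$\omega\we\psi=0$. So $\psi$ is anti-self-dual for the metric
$\omega(\cdot,J\,\cdot)$, and $\psi\we\psi=-|\psi|^2\,\mathrm{vol}$.
Since $\psi$ is exact, Stokes' theorem gives $\psi=0$.
\end{proof}

\section{Reduction to the base}\label{Red}

For $m\in\R$ and $p\in C^\infty(\bT)$, put
\[
H(p)=\begin{pmatrix}1+p_{xx}&p_{xy}\\[2pt]
p_{xy}&1+p_{yy}-mp_y\end{pmatrix}.
\]
The rows of this matrix are the components of the 1-forms
\begin{equation}\label{eta}
\eta^1=dx+dp_x,\qquad \eta^2=dp_y+(1-mp_y)\,dy,
\end{equation}
so that $\eta^1\we\eta^2=\det H(p)\,dx\we dy$. The next result, a case
of \cite[Theorem~6.2]{FLSV}, is proved from scratch in
Section~\ref{GMA}.

\begin{theorem}\label{MA}
Let $\bT=\R^2/\Lambda$ and $m\in\R$, and let $\phi\in C^\infty(\bT)$
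be positive with mean value $1$. Then there is $p\in C^\infty(\bT)$
such that $H(p)$ is positive-definite and $\det H(p)=\phi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We first work on $M_0$, to which the frame of Lemma~\ref{frame}
descends. Let $c$ be the mean value of $\eE^F$ on $\bT$. Take $p$ from
Theorem~\ref{MA} with $\phi=\eE^F/c$, and subtract a constant so that
$p$ has mean zero. By \eqref{str},
\begin{multline*}
d\big(p_xf^4+(p_y-mp)f^3\big)\\
=dp_x\we f^4+(dp_y-mp_y\,dy)\we f^3+(lp_x+kp_y-kmp)f^{12},
\end{multline*}
because the two terms $\pm mp_xf^{13}$ cancel. The last summand is a
2-form on $\bT$ with integral zero, so it is exact. Therefore
\[
\tOm=\eta^1\we f^4+\eta^2\we f^3
\]
equals $\Om+d\alpha$ for some 1-form $\alpha$ on $M_0$.

In the basis $(f_1,f_2,f_4,f_3)$, the bilinear form
$\tOm(\cdot,J\,\cdot)$ is block diagonal with both blocks equal to
$H(p)$. It is thus symmetric and positive-definite, which means that
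$\tOm$ is a positive $(1,1)$-form. Moreover,
\[
\tOm^2=\det H(p)\,\Om^2=\sigma/c .
\]
Integrating over $M_0$ and using the normalization of $\sigma$, we
find $c=1$. So $\tOm$ solves \eqref{CY} on $M_0$.

The deck group of $M_0\to M$ preserves $J$, $\Om$ and $\sigma$. By
Proposition~\ref{unique} it preserves $\tOm$, and we can average
$\alpha$ over this finite group without changing $d\alpha$. Both forms
then descend to $M$. The solution on $M$ is unique by the same
proposition.
\end{proof}

\section{The Monge--Amp\`ere equation as a contraction}\label{GMA}

We prove Theorem~\ref{MA} by first solving the equation
\begin{equation}\label{Q}
\phi(x+q_x,y)\,(1+q_{xx})+q_{yy}-mq_y=1
\end{equation}
for $q\in C^\infty(\bT)$. We then show that $1+q_{xx}>0$, and obtain
$p$ from $q$ by a Legendre transform in the variable $x$. Throughout,
$\|\cdot\|$ is the norm of $L^2(\bT)$.

\subsection{The iteration}
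Set
\[
K=\max\phi,\qquad b=1-\phi/K,\qquad \theta=\max b,
\]
so that $0\le b\le\theta<1$. For a function $u$ on $\bT$, define
another function on $\bT$ by
\[
N(u)(x,y)=\int_0^{u(x,y)}b(x+s,y)\,ds .
\]
Clearly $|N(u)-N(u')|\le\theta\,|u-u'|$ at every point. If $u$ is
smooth and $\pd$ is $\pd_x$ or $\pd_y$, then
\begin{equation}\label{dN}
\pd N(u)=b(x+u,y)\,\pd u+\int_0^u(\pd b)(x+s,y)\,ds .
\end{equation}
In particular $\pd_xN(u)=b(x+u,y)(1+u_x)-b$. Since $\phi=K(1-b)$,
equation \eqref{Q} is the same as
\begin{equation}\label{L}
Lq=K\pd_xN(q_x)+1-\phi,\qquad\text{where}\quad
L=K\pd_x^2+\pd_y^2-m\pd_y .
\end{equation}

The operator $L$ multiplies the Fourier mode $\eE^{i(\mu x+\nu y)}$ by
$-(K\mu^2+\nu^2+im\nu)$. It is therefore invertible on smooth real
functions of mean zero, and $1-\phi$ is such a function by hypothesis.
Put
\[
R=K\pd_xL^{-1}\pd_x,\qquad h=\pd_xL^{-1}(1-\phi).
\]
The operator $R$ annihilates constants and multiplies the other modes
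by
\[
\frac{K\mu^2}{K\mu^2+\nu^2+im\nu},
\]
which has modulus at most $1$. So $R$ commutes with derivatives and
has norm at most $1$ on $L^2$. It follows that $u\mapsto RN(u)+h$ is a
contraction of $L^2(\bT)$ with constant $\theta$. The smooth functions
\begin{equation}\label{iter}
w_0=0,\qquad w_{n+1}=RN(w_n)+h
\end{equation}
satisfy $\|w_{n+1}-w_n\|\le\theta^n\|h\|$. They converge, in $L^2$ and
almost everywhere, to the fixed point $w=RN(w)+h$.

\subsection{Smoothness}
The next two lemmas come from differentiating \eqref{iter}. Each time,
the derivative of highest order is multiplied by a function bounded by
$\theta$.

\begin{lemma}\label{conv}
The sequence $\nabla w_n$ converges in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{dN}, we have
$\pd w_{n+1}=R(\beta_n\,\pd w_n+\gamma_n)+\pd h$, where
\[
\beta_n=b(x+w_n,y),\qquad \gamma_n=\int_0^{w_n}(\pd b)(x+s,y)\,ds .
\]
These expressions are Lipschitz in $w_n$. They therefore converge, in
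$L^2$ and almost everywhere, to functions $\beta,\gamma$ with
$0\le\beta\le\theta$. Let $v\in L^2$ be the fixed point of the
contraction $v\mapsto R(\beta v+\gamma)+\pd h$. Then
\[
\|\pd w_{n+1}-v\|\le\theta\,\|\pd w_n-v\|
+\|(\beta_n-\beta)v\|+\|\gamma_n-\gamma\| .
\]
The last two terms tend to zero, the first of them by dominated
convergence. As $\theta<1$, we conclude that $\pd w_n\to v$.
\end{proof}

For higher derivatives we use the Gagliardo--Nirenberg inequality
\cite{N2} in dimension two. For integers $1\le j<r$ and
$u\in C^\infty(\bT)$, it reads
\begin{equation}\label{GN}
\big\|\,|\nabla^ju|^{r/j}\big\|\le
C\,\|\nabla u\|^{r/j-1}\,\|\nabla^ru\| ,
\end{equation}
with $C$ independent of $u$. (It follows from the Sobolev embedding
$W^{1-j/r,\,2}\subset L^{2r/j}$, applied to $\nabla^ju$, and H\"older's
inequality for Fourier coefficients.)

\begin{lemma}\label{bound}
For each $r\ge2$, the sequence $\|\nabla^rw_n\|$ is bounded.
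\end{lemma}

\begin{proof}
Differentiate \eqref{dN} another $r-1$ times. This expresses
$\nabla^rN(u)$ as the sum of $b(x+u,y)\nabla^ru$, an integral bounded
by $C|u|$, and terms bounded by $C|\nabla^{j_1}u|\cdots|\nabla^{j_i}u|$
in which each order lies between $1$ and $r-1$ and the total order is
at most $r$ (the product may be empty). Such a product is at most the
$r$-th power of the largest of the numbers $1$ and $|\nabla^ju|^{1/j}$,
$1\le j<r$. Since $\|w_n\|$ is bounded, \eqref{iter} gives
\begin{equation}\label{rec}
\|\nabla^rw_{n+1}\|\le\theta\,\|\nabla^rw_n\|
+C\sum_{j=1}^{r-1}\big\|\,|\nabla^jw_n|^{r/j}\big\|+C ,
\end{equation}
with $C$ independent of $n$.

Write $w_n=(w_n-w_{n_0})+w_{n_0}$ for $n\ge n_0$. By Lemma~\ref{conv},
we can make $\|\nabla(w_n-w_{n_0})\|$ uniformly as small as we like by
fixing $n_0$ large. Apply \eqref{GN} to $w_n-w_{n_0}$, noting that
$r/j-1>0$ and that $w_{n_0}$ is a fixed smooth function. For every
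$\varepsilon>0$ we obtain $n_0$ and $C_\varepsilon$ such that
\[
\big\|\,|\nabla^jw_n|^{r/j}\big\|
\le\varepsilon\,\|\nabla^rw_n\|+C_\varepsilon ,
\qquad 1\le j<r,\quad n\ge n_0 .
\]
For small $\varepsilon$, \eqref{rec} becomes
$\|\nabla^rw_{n+1}\|\le\frac12(1+\theta)\|\nabla^rw_n\|+C'$ for
$n\ge n_0$, and the lemma follows.
\end{proof}

Thus all derivatives of $w$ lie in $L^2$, and $w$ is smooth. The
smooth function
\[
q=L^{-1}\big(K\pd_xN(w)+1-\phi\big)
\]
has $q_x=RN(w)+h=w$. It therefore solves \eqref{L}, and hence
\eqref{Q}.

\subsection{The Legendre transform}
We use the strong maximum principle in the following form. On a
connected manifold, a non-negative smooth solution of a homogeneous
linear elliptic equation of second order with smooth coefficients is
either positive or identically zero. No sign is required of the
coefficient of order zero, since one can discard its positive part and
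apply \cite[Theorem~3.5]{GT} to the resulting inequality.

\begin{lemma}\label{pos}
Every solution $q\in C^\infty(\bT)$ of \eqref{Q} satisfies
$1+q_{xx}>0$.
\end{lemma}

\begin{proof}
Put $u=x+q_x$ on $\R^2$, and $\rho_0=u_x=1+q_{xx}$. Applying $\pd_x^2$
to \eqref{Q} gives
\begin{equation}\label{rho}
\big(\phi(u,y)\rho_0\big)_{xx}+(\rho_0)_{yy}-m(\rho_0)_y=0 .
\end{equation}
For $t>0$, we average this equation over the segment from $(x,y)$ to
$(x+t,y)$. The average of $\rho_0$ is
\[
\rho_t=\frac{u(x+t,y)-u(x,y)}t=1+\frac{q_x(x+t,y)-q_x(x,y)}t ,
\]
and that of $\phi(u,y)u_x$ is
\[
\frac1t\int_u^{u+t\rho_t}\!\phi(s,y)\,ds=a_t\rho_t,\qquad
\text{where}\quad a_t=\int_0^1\phi(u+st\rho_t,y)\,ds>0 .
\]
Together with \eqref{rho}, this shows that for every $t\ge0$ the
function $\rho_t$ solves the linear elliptic equation
\[
(a_t\rho_t)_{xx}+(\rho_t)_{yy}-m(\rho_t)_y=0\qquad\text{on }\bT .
\]
Since $\rho_t$ has mean value $1$, the strong maximum principle gives
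$\min\rho_t\ne0$. But $\min\rho_t$ is continuous in $t\in[0,\infty)$
and tends to $1$ as $t\to\infty$. Hence $\min\rho_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MA}]
Let $q$ be the solution of \eqref{Q} found above, and set
$\Phi(x,y)=(x+q_x,y)$. By Lemma~\ref{pos} and the boundedness of
$q_x$, this map has positive Jacobian and sends each horizontal line
bijectively to itself. It commutes with translations in $\Lambda$, so
it induces a diffeomorphism of $\bT$. Define $p\in C^\infty(\bT)$ by
\[
p\circ\Phi=-q-\tfrac12q_x^2 .
\]
Then $\Phi^*dp=-q_x\,d(x+q_x)-q_y\,dy$, which says that
$p_x\circ\Phi=-q_x$ and $p_y\circ\Phi=-q_y$. The forms \eqref{eta}
therefore pull back to
\[
\Phi^*\eta^1=dx,\qquad \Phi^*\eta^2=-dq_y+(1+mq_y)\,dy .
\]
By \eqref{Q},
\[
\Phi^*(\eta^1\we\eta^2)=(1-q_{yy}+mq_y)\,dx\we dy
=\Phi^*(\phi\,dx\we dy),
\]
so $\det H(p)=\phi>0$. Comparing coefficients of $dx$ in
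$\Phi^*\eta^1=dx$ gives $(1+p_{xx})\circ\Phi=(1+q_{xx})^{-1}>0$. Hence
$H(p)$ is positive-definite.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Conclusion}
In \cite{FLSV}, the vanishing or otherwise of $m$ separates the
standard Monge--Amp\`ere equation from the generalized one. Here $m$
only adds an imaginary part to the symbol of $L$, which cannot
increase the norm of $R$. This is why all the cases have the same
proof and the same contraction constant
$\theta=1-\eE^{\min F-\max F}$. The method does rely on the base having
dimension two, both for the quasilinear form of \eqref{Q} and for the
exponents in \eqref{GN}. We make no claim about volume forms that vary
along the fibres.

\end{document}
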